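\documentclass[aps,pra,onecolumn,a4paper,nofootinbib,notitlepage]{revtex4-1}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks]{hyperref}
\newcommand{\ave}[1]{\langle #1\rangle}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\te}{t_{\rm e}}
\newcommand{\as}{a_{\rm s}}

\begin{document}

\title{Phonon echoes and non-Markovian polaron dynamics in a trapped Bose-Einstein condensate at arbitrary coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An impurity in a trapped one-dimensional Bose-Einstein condensate can be described as a quantum Brownian particle. The existing theory assumes weak coupling, Thomas-Fermi modes and a cut-off. It attributes the effect of the trap to a spectral density proportional to $\omega^4$, and it does not reduce to the homogeneous theory when the trap is removed. We treat the Brownian model with the exact Bogoliubov modes, for any smooth symmetric single-well trap and any strength of the contact coupling, without a cut-off. We prove that the quartic law does not hold. As the trap is opened, the spectral density converges to the homogeneous one, which we obtain in closed form and which is cubic at low frequency. The equilibrium variances converge too. What the trap adds is an echo: on the scale of the trap frequency the spectral density is a comb, whose spacing is set by the round-trip time $\te$ of a quasiparticle. We derive the resulting motion of a weakly damped impurity through any fixed number of echoes. The homogeneous gas is then Markovian, and the trapped gas acts identically until $\te$. Afterwards energy and information flow back. If the impurity has relaxed before $\te$, the first echo returns the fraction $4/e^2\approx54\%$ of both, whatever the trap shape, coupling and temperature.
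\end{abstract}

\maketitle

\section{Introduction}

An impurity in a Bose-Einstein condensate (BEC) is an open quantum system whose environment is known microscopically and whose position variance can be measured \cite{Catani}. For small displacements it realizes the quantum Brownian motion (QBM) model \cite{CL}, with the Bogoliubov modes as the bath. In a homogeneous one-dimensional gas the spectral density (SD) of this bath is cubic at low frequency \cite{Lampo17}. This description has been extended to two impurities and to higher dimensions \cite{Two,Khan}.

Experiments use trapped gases. Lampo, Charalambous, Garc\'ia-March and Lewenstein \cite{Lampo18} developed the QBM description for a harmonically trapped BEC, and reported a quartic SD with a cut-off at the trap frequency $\omega_{\rm B}$. From it they inferred super-diffusion, squeezing controlled by the trap, and stronger memory effects than in a homogeneous gas. They also pointed out that their results do not approach the homogeneous ones as $\omega_{\rm B}\to0$. The quartic SD has since been used in a proposal for thermometry \cite{Mehboudi}, and to our knowledge it has not been revised.

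Other work covers parts of the problem. In a homogeneous gas, strong coupling can be handled by expanding around the condensate deformed by the impurity \cite{Hakim,Jager,Petkovic}, and the radiation of long-wavelength phonons is described in Ref.~\cite{Schecter}. A trap has been included through an adiabatic potential for the polaron \cite{Grusdt}. In three dimensions, Bogoliubov-Fr\"ohlich dynamics has been derived for a large, slowly varying condensate \cite{Lampart}. The semiclassical modes of a trapped gas without an impurity are known \cite{Csordas,Fliesser}, and the reabsorption of sound by a trapped dark soliton has been simulated \cite{Parker}. None of these works gives the memory kernel of the impurity in a trap.

Here we determine that kernel. We keep only the two approximations that define the QBM model: the Bogoliubov approximation and small impurity displacements. We prove three results.
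\begin{enumerate}
\item For any trap in the class defined below and any coupling, the SD converges to the homogeneous one as the trap is opened. This corrects the quartic law and settles the zero-frequency limit left open in Ref.~\cite{Lampo18}.
\item On the scale of the trap frequency, the SD is an equally spaced comb with explicit spacing and weights.
\item The impurity therefore undergoes revivals, which we compute. The conclusion of Ref.~\cite{Lampo18} that a trap increases non-Markovianity survives in a sharper form: in the weak-damping limit the total back-flow is zero without the trap and infinite with it.
\end{enumerate}
The decay of a level into an ideal comb is a classical solvable model \cite{Stey,Milonni}, and the revival function we find is the one known from it. Our contribution is to derive that model, with its parameters, from the trapped condensate.

Section~\ref{sec:H} derives the Hamiltonian. Section~\ref{sec:L} presents the Langevin equation and the two results on the SD. Section~\ref{sec:V} treats the position variance, and Sec.~\ref{sec:NM} the memory effects. Appendices~\ref{app:P}--\ref{app:E} contain the proofs for Sec.~\ref{sec:L}. Appendix~\ref{app:TF} checks the cubic law with Thomas-Fermi modes and locates the differences from Ref.~\cite{Lampo18}.

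\section{Hamiltonian}\label{sec:H}

We set $\hbar=k_{\rm B}=m_{\rm B}=\mu=1$, where $m_{\rm B}$ is the boson mass and $\mu$ the chemical potential. An impurity of mass $M$, position $X$ and momentum $P$ is described by
\begin{equation}
H=\frac{P^2}{2M}+\frac{M\Omega_{\rm I}^2X^2}{2}
+\int\! dx\,\Psi^\dagger\Big[-\frac{\partial_x^2}{2}+V-1+\frac{\Psi^\dagger\Psi}{2n}\Big]\Psi+g\,\Psi^\dagger(X)\Psi(X).
\end{equation}
In ordinary units $n=\mu/g_{\rm B}$ and $g=g_{\rm IB}/\hbar c$. Here $g_{\rm B}$ and $g_{\rm IB}$ are the boson-boson and impurity-boson couplings, and $c=\sqrt{\mu/m_{\rm B}}$. The coupling $g$ may have any sign and size. The gas trap is
\begin{equation}
V(x)=W(hx),
\end{equation}
where $W$ is smooth and even, $W(0)=0$, $W'(y)>0$ for $y>0$, and $W\to\infty$. The harmonic trap is $W=y^2$, with $\omega_{\rm B}=\sqrt2\,h$ and Thomas-Fermi radius $1/h$. Opening the trap means $h\to0$ at fixed $\mu$. We allow $g$ to depend on $h$, provided it has a finite limit.

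With the impurity at the center, the mean-field ground state is $\sqrt n\,\phi(|x|)$, where $\phi>0$ and
\begin{equation}\label{GP}
\tfrac12\phi''=(V+\rho-1)\phi,\qquad \rho=\phi^2,\qquad \phi'(0)=g\phi(0).
\end{equation}
All functions are considered on $x>0$, and values at $0$ are limits from the right.

We write $\Psi=\sqrt n(\phi+a+i\beta)$, with $a$ and $\beta$ Hermitian, and linearize in $a$, $\beta$ and $X$. By parity only the odd parts of $a$ and $\beta$ couple to $X$. They obey
\begin{equation}\label{lin}
\dot a=L_-\beta,\qquad\dot\beta=-L_+a,\qquad L_-=-\tfrac12\partial_x^2+V+\rho-1,\qquad L_+=L_-+2\rho .
\end{equation}
The field is continuous at $x=X$. The force $F$ on the impurity is $-g$ times the mean of the two one-sided density gradients there. To first order these conditions read
\begin{equation}\label{bc}
a(0)=-\phi'(0)X,\qquad\beta(0)=0,\qquad F=-2n\phi'(0)\,[a'(0)+\phi''(0)X].
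\end{equation}

With a Dirichlet condition at $0$, the operators $L_\pm$ have discrete spectrum. They are strictly positive, because $\int fL_-f=\frac12\int\rho\,[(f/\phi)']^2$. The odd Bogoliubov modes therefore form a complete set with $\omega_j>0$:
\begin{equation}
L_+a_j=\omega_j\beta_j,\qquad L_-\beta_j=\omega_ja_j,\qquad a_j(0)=\beta_j(0)=0,\qquad\int_0^\infty a_j\beta_l\,dx=\delta_{jl}.
\end{equation}
The coefficients in $a=\sum_jq_ja_j/2\sqrt n$ and $\beta=\sum_jp_j\beta_j/2\sqrt n$ are canonically conjugate.

Let $\as$ be the decaying solution of $L_+\as=0$ with $\as(0)=1$. Green's identity gives
\begin{equation}\label{overlap}
\int_0^\infty\as\beta_j\,dx=\frac{a_j'(0)}{2\omega_j}.
\end{equation}
The function $a+\phi'(0)X\as$ vanishes at the origin, and by Eq.~\eqref{overlap} its mode coordinates are $q_j+c_jX/\omega_j$, where
\begin{equation}
c_j=\sqrt n\,\phi'(0)\,a_j'(0).
\end{equation}
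Equations~\eqref{lin} and \eqref{bc} become $\dot q_j=\omega_jp_j$, $\dot p_j=-\omega_jq_j-c_jX$ and $F=K_0X-\sum_jc_j(q_j+c_jX/\omega_j)$, with
\begin{equation}\label{K0}
K_0=2n\phi'(0)\,[\phi'(0)\as'(0)-\phi''(0)].
\end{equation}
These are the equations of motion of the QBM Hamiltonian
\begin{equation}\label{QBM}
H=\frac{P^2}{2M}+\frac{M\Omega^2X^2}{2}+\sum_j\frac{\omega_j}{2}\Big[p_j^2+\Big(q_j+\frac{c_jX}{\omega_j}\Big)^2-1\Big],
\qquad \Omega^2=\Omega_{\rm I}^2-\frac{K_0}{M}.
\end{equation}
The Caldeira-Leggett counterterm, which had to be added by hand in Ref.~\cite{Lampo17}, arises here from the deformation of the condensate. All results below concern the Hamiltonian \eqref{QBM}.

\section{Quantum Langevin equation}\label{sec:L}

Eliminating the bath gives
\begin{equation}
\ddot X+\Omega^2X+\frac{d}{dt}\int_0^t\Gamma(t-t')X(t')\,dt'=\frac{B(t)}{M},
\end{equation}
with noise $B(t)=-\sum_jc_j(q_j\cos\omega_jt+p_j\sin\omega_jt)$ and
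\begin{equation}
\Gamma(t)=\frac2M\int_0^\infty\frac{J(\omega)}{\omega}\cos\omega t\,d\omega,\qquad J(\omega)=\frac12\sum_jc_j^2\,\delta(\omega-\omega_j).
\end{equation}
The SD is normalized as in Refs.~\cite{Lampo17,Lampo18}.

The whole bath is encoded in one boundary-value problem. Let $(a,\beta)$ be the square-integrable solution of
\begin{equation}\label{BdG}
L_+a=\omega\beta,\qquad L_-\beta=\omega a
\end{equation}
with $a(0)=1$ and $\beta(0)=0$, and define $m(\omega)=a'(0)$. Green's identity gives $m(\omega)-m(0)=2\omega\int\as\beta$. Expanding $a-\as$ and $\beta$ in modes and using Eq.~\eqref{overlap}, we find
\begin{equation}\label{series}
m(\omega)-m(0)=\sum_j\frac{a_j'(0)^2\,\omega^2}{2\omega_j(\omega_j^2-\omega^2)},\qquad
J(\omega)=\frac{2n\phi'(0)^2}{\pi}\,\im m(\omega+i0).
\end{equation}
Let $G_2(t)$ be the response of $X$ to a unit initial velocity. Its transform is
\begin{equation}\label{D}
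D(\omega)=\int_0^\infty e^{i\omega t}G_2(t)\,dt=\frac{1}{\Omega^2-\omega^2-\epsilon\,[m(\omega)-m(0)]},\qquad\epsilon=\frac{2n\phi'(0)^2}{M}.
\end{equation}
No cut-off is needed. Appendix~\ref{app:Z} shows that, uniformly for small $h$,
\begin{equation}\label{UV}
0\le m(0)-m(is)\le C(1+\sqrt s),\qquad s>0 .
\end{equation}

As a check, take a harmonic trap. Then $(\phi',-\omega_{\rm B}x\phi)$ solves Eq.~\eqref{BdG} at $\omega=\omega_{\rm B}$, and the force \eqref{bc} vanishes at that frequency. This is required by the harmonic potential theorem \cite{Dobson}.

\subsection{Continuum limit}

Let $b=(\sqrt{g^2+4}-g)/2$ be the positive root of $1-b^2=gb$. It is the value of $\phi(0)$ in the homogeneous gas.

\medskip\noindent\textbf{Result 1.} \emph{As $h\to0$, we have $m(0)\to-2b$ and $K_0\to0$. Locally uniformly in $\im\omega>0$, $m(\omega)$ converges to the function of the homogeneous gas,}
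\begin{equation}\label{minf}
m_\infty(\omega)=-2b+\frac{\omega^2}{Q(\zeta)},\qquad Q(\zeta)=(\zeta+b)(\zeta^2+b\zeta+b^2-1),\qquad\zeta=\sqrt{1-i\omega}.
\end{equation}
\emph{At fixed $n$, the SD converges, against continuous functions of compact support in $\omega>0$, to}
\begin{equation}\label{Jinf}
J_\infty(\omega)=\frac{2ng^2b^2}{\pi}\,\frac{\omega^2k_0\,(b+\kappa_0/2)^2}{|Q(\zeta)|^2},
\end{equation}
\emph{where $k_0^2=2(\sqrt{1+\omega^2}-1)$ and $\kappa_0^2=2(\sqrt{1+\omega^2}+1)$.}
\medskip

The proof is in Appendix~\ref{app:Z}. The limit does not depend on $W$, and at low frequency
\begin{equation}\label{cubic}
J_\infty(\omega)\simeq\frac{2n}{\pi}\Big(\frac{1-b}{b}\Big)^2\omega^3 .
\end{equation}
No trap in our class changes the super-Ohmic degree, at any coupling.

Equations~\eqref{minf} and \eqref{Jinf} contain two known limits. To lowest order in $g$, $J_\infty=ng^2k_0^3/(2\pi\sqrt{1+\omega^2})$, which is the SD of Ref.~\cite{Lampo17} at all frequencies. The $\omega^2$ term of $m_\infty$ gives the effective mass $M+2n(1-b)^2/b$. This is the mean-field mass of Ref.~\cite{Jager}, with the reduced mass replaced by $m_{\rm B}$.

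\subsection{Fine structure}

The trap becomes visible when frequencies are resolved on the scale $h$. A quasiparticle of frequency $\omega$ has, at $y=hx$, the local wave number
\begin{equation}\label{k}
k(y,\omega)^2=2\big[\sqrt{\rho^2+\omega^2}+1-W(y)-2\rho\big],
\end{equation}
evaluated here at the Thomas-Fermi density $\rho=(1-W)_+\equiv\max(1-W,0)$. It turns back outside the condensate, at the point $y_\omega$ where $W=1+\omega$. It returns to the center after the time
\begin{equation}\label{te}
\te(\omega)=\frac{\tau(\omega)}{h},\qquad\tau(\omega)=2\int_0^{y_\omega}\partial_\omega k(y,\omega)\,dy .
\end{equation}

\medskip\noindent\textbf{Result 2.} \emph{Fix $\Omega>0$. There are real phases $\alpha_h$ such that, as $h\to0$ and locally uniformly in $\im z>0$,}
\begin{equation}\label{comb}
m(\Omega+hz)=\re m_\infty(\Omega)+i\,\frac{1+r}{1-r}\,\im m_\infty(\Omega)+o(1),\qquad r=e^{i[\alpha_h+\tau(\Omega)z]} .
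\end{equation}
\medskip

The proof is in Appendix~\ref{app:E}. It uses the exact solution of Eq.~\eqref{GP}, including the cusp at the impurity and the boundary layer at the edge of the cloud.

The number $r$ is the amplitude for one round trip, and the homogeneous gas corresponds to $r=0$. Since $i(1+r)/(1-r)=-\cot[(\alpha_h+\tau z)/2]$, the SD near $\Omega$ is asymptotically a comb. Its spacing is $2\pi/\te$, and each tooth has weight $2\pi J_\infty(\Omega)/\te$.

For the harmonic trap the integral \eqref{te} is elementary; the underlying classical motion is that of Refs.~\cite{Csordas,Fliesser}. Inside the condensate we use the variable $u=k^2/2$, for which $1-y^2=(\omega^2-u^2)/2u$. Then
\begin{equation}
\tau=\int_{\sqrt{1+\omega^2}-1}^{\omega}\frac{\omega\,du}{u\sqrt{u^2+2u-\omega^2}}+\int_1^{\sqrt{1+\omega}}\frac{\sqrt2\,dy}{\sqrt{1+\omega-y^2}},
\end{equation}
and hence
\begin{equation}\label{teho}
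\omega_{\rm B}\te=\sqrt2\arccos\frac{\omega-1}{\sqrt{1+\omega^2}}+2\arctan\sqrt\omega .
\end{equation}
The echo time decreases from $\sqrt2\pi/\omega_{\rm B}$ for phonons to $\pi/\omega_{\rm B}$ for free particles.

\section{Position variance}\label{sec:V}

\subsection{Untrapped impurity}

Let $\Omega_{\rm I}=0$ and $h>0$. Differentiating Eq.~\eqref{GP} gives $L_+\phi'=-V'\phi$. Green's identity for $\as$ and $\phi'$ then turns Eq.~\eqref{K0} into
\begin{equation}
K_0=4ng\,\phi(0)\int_0^\infty\as V'\phi\,dx .
\end{equation}
The function $\as$ is positive, since a zero would produce a Dirichlet zero mode of $L_+$ on a half-line. So $\Omega^2=-K_0/M$ has the sign of $-g$.

For $g<0$ all three terms of Eq.~\eqref{QBM} are non-negative. Any state of finite energy then satisfies $\ave{X^2(t)}\le2\ave H/M\Omega^2$ at all times.

For $g>0$ the function $1/D(is)$ increases from $\Omega^2<0$ to $+\infty$. It has a zero $s_0>0$, and the impurity leaves the center as $e^{s_0t}$ until the linearization fails.

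In neither case is the long-time motion ballistic. The law $\ave{X^2}\propto t^2$ of Ref.~\cite{Lampo18} requires an external potential tuned so that $\Omega=0$.

\subsection{Harmonically trapped impurity}

Now let $\Omega^2>0$. By Eqs.~\eqref{series} and \eqref{D}, $D$ is a Stieltjes function of $\omega^2$. By Eq.~\eqref{UV}, $s^2D(is)\to1$ as $s\to\infty$. So there is a probability measure $\sigma$ on $\nu>0$ with
\begin{equation}\label{sigma}
D(\omega)=\int\frac{d\sigma(\nu)}{\nu^2-\omega^2},\qquad G_2(t)=\int\frac{\sin\nu t}{\nu}\,d\sigma(\nu).
\end{equation}
In the Gibbs state of the whole system at temperature $T$, $\ave{XP+PX}=0$ and
\begin{align}
\ave{X^2}&=\frac1{2M}\int\frac{d\sigma}{\nu}\coth\frac{\nu}{2T}=\frac TM\sum_{l\in\mathbb Z}D(i\nu_l),\label{X2}\\
\ave{P^2}&=\frac M2\int\nu\,d\sigma\coth\frac\nu{2T}=MT\sum_{l\in\mathbb Z}\big[1-\nu_l^2D(i\nu_l)\big],\label{P2}
\end{align}
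where $\nu_l=2\pi T|l|$. At $T=0$ the sums become integrals.

We have $0<D(is)\le1/(\Omega^2+s^2)$, and Eq.~\eqref{UV} gives $0\le1-s^2D(is)\le C(1+s)^{-3/2}$. Fix $n$, $M$, $g$, $T$ and $\Omega_{\rm I}>0$. Result~1 and dominated convergence show that both variances tend to their homogeneous values as $h\to0$.

For $g\ne0$ and $s>0$ the bound on $D$ is strict, so $2M\Omega\ave{X^2}<1$ at $T=0$. Position squeezing \cite{Lampo17,Lampo18}, measured relative to the frequency $\Omega$, thus occurs at every coupling. To leading order in $\hbar\omega_{\rm B}/\mu$, however, the gas trap controls it only by changing $\mu$.

\section{Non-Markovian character of the polaron dynamics}\label{sec:NM}

We now consider times of order $\te=\te(\Omega)$. The damping rate and shifted frequency in the homogeneous gas are
\begin{equation}
\gamma=\frac{\epsilon}{2\Omega}\im m_\infty(\Omega)\simeq\frac{\pi J_\infty(\Omega)}{2M\Omega},\qquad
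\tilde\Omega=\Omega-\frac{\epsilon}{2\Omega}\big[\re m_\infty(\Omega)+2b\big].
\end{equation}
We fix $\Omega>0$ and $T\ge0$, and let $h\to0$ with $\epsilon/h$ tending to a positive constant. Then $\gamma\ll\Omega$, while $\gamma\te$ can take any positive value. This weak-damping limit covers both a weakly coupled impurity and a heavy impurity at arbitrary $g$.

\subsection{Response function}

\noindent\textbf{Result 3.} \emph{In this limit, uniformly for $t/\te$ in bounded sets,}
\begin{equation}\label{GA}
\dot G_2(t)-i\Omega G_2(t)=e^{-i\tilde\Omega t}A(t)+o(1),
\end{equation}
\emph{where}
\begin{equation}\label{A}
A(t)=e^{-\gamma t}+\sum_{1\le l\le t/\te}e^{il\vartheta-\gamma t_l}\big[\mathrm L_l(2\gamma t_l)-\mathrm L_{l-1}(2\gamma t_l)\big].
\end{equation}
\emph{Here $t_l=t-l\te$, $\mathrm L_l$ are the Laguerre polynomials, and $\vartheta=\alpha_h+(\tilde\Omega-\Omega)\te$. For the homogeneous gas with the same parameters, Eq.~\eqref{GA} holds with $A(t)=e^{-\gamma t}$.}
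\medskip

It suffices to prove this along subsequences on which $e^{i\vartheta}$ converges. Put $\omega=\tilde\Omega+is$, with $s$ of order $h$ and $\re s>0$. Inserting Eq.~\eqref{comb} in Eq.~\eqref{D} gives
\begin{equation}\label{Ahat}
-2i\Omega D(\omega)=[1+o(1)]\,\hat A(s),\qquad\hat A(s)=\Big[s+\gamma\frac{1+r}{1-r}\Big]^{-1},\qquad r=e^{i\vartheta-s\te}.
\end{equation}
By Eq.~\eqref{sigma}, $2\Omega hD$ is the Stieltjes transform of $\sigma$ in the variable $(\nu^2-\tilde\Omega^2)/2\Omega h$. On bounded sets this variable equals $(\nu-\tilde\Omega)/h+o(1)$. Since $s\hat A(s)\to1$ as $s\to+\infty$, the limiting transform belongs to a probability measure. The rescaled measures therefore converge weakly, and their characteristic functions converge locally uniformly:
\begin{equation}\label{char}
\int e^{-i(\nu-\tilde\Omega)t}d\sigma(\nu)=A(t)+o(1),
\end{equation}
where $A$ has Laplace transform $\hat A$.

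In particular $\sigma$ concentrates at $\Omega$. Its tails are controlled by
\begin{equation}
\int\frac{d\sigma}{\nu^2}=D(0)=\frac1{\Omega^2},\qquad\int\nu\,d\sigma=\frac2\pi\int_0^\infty[1-s^2D(is)]\,ds\to\Omega ,
\end{equation}
where the limit follows from Eq.~\eqref{UV} and dominated convergence. Both moments tend to those of a point mass at $\Omega$. Hence
\begin{equation}\label{UI}
\int|f(\nu)-f(\Omega)|\,d\sigma\to0\quad\text{for every continuous $f$ with }|f|\le C(\nu+\nu^{-2}).
\end{equation}
The choice $f=1/\nu$ turns Eq.~\eqref{char} into Eq.~\eqref{GA}.

To invert $\hat A$ we expand in round trips, as for the ideal comb \cite{Stey,Milonni}:
\begin{equation}
\hat A(s)=(1-r)\sum_{l\ge0}r^l\frac{(s-\gamma)^l}{(s+\gamma)^{l+1}} .
\end{equation}
The fraction is the transform of $e^{-\gamma t}\mathrm L_l(2\gamma t)$, which gives Eq.~\eqref{A}. The homogeneous case is the same argument with $r=0$. This completes the proof.

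\subsection{Back-flow of energy}

Start from the Gibbs state and give the impurity a momentum kick $P_0$. The covariances stay constant, while $\ave X=P_0G_2/M$ and $\ave P=P_0\dot G_2$. Let $E(t)$ be the excess of $\ave{P^2/2M+M\Omega^2X^2/2}$ over its equilibrium value. Result~3 gives
\begin{equation}
\frac{E(t)}{E(0)}=\dot G_2^2+\Omega^2G_2^2=|A(t)|^2+o(1).
\end{equation}
In the spirit of Ref.~\cite{Guarnieri}, we measure the back-flow up to time $t$ by
\begin{equation}
\mathcal N(t)=\int_0^t\Big(\frac{d|A|^2}{dt'}\Big)_+dt' .
\end{equation}
It is defined on the limiting envelope, so ripples of vanishing amplitude are not counted.

For the homogeneous gas $\mathcal N=0$ at all times. For the trapped gas $\mathcal N=0$ until $\te$. During the first echo,
\begin{equation}
A(\te+u)=e^{-\gamma u}\big(e^{-\gamma\te}-2\gamma u\,e^{i\vartheta}\big),\qquad0\le u\le\te .
\end{equation}
If $\gamma\te\ge1$, comparing $u=0$ with $u=1/\gamma$ gives, for every phase $\vartheta$,
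\begin{equation}
\mathcal N(2\te)\ge\frac{(2-e^{-\gamma\te})^2}{e^2}-e^{-2\gamma\te}>0 .
\end{equation}
For $\gamma\te\gg1$ the impurity first loses all its excess energy. The first echo then peaks at $t=\te+1/\gamma$ with
\begin{equation}\label{peak}
|A|^2=\frac4{e^2}\approx0.54 ,
\end{equation}
independently of $W$, $g$, $\Omega$ and $T$.

The revivals never stop. Since $\hat A$ is meromorphic, the limiting measure is discrete and $A$ is almost periodic. So $|A|^2$ returns infinitely often arbitrarily close to each of its values $1$ and $e^{-2\gamma\te}$. For every $\gamma\te>0$,
\begin{equation}\label{dich}
\mathcal N_{\rm homogeneous}(\infty)=0,\qquad\mathcal N_{\rm trapped}(\infty)=\infty .
\end{equation}

\subsection{Back-flow of information}

A growth in the distinguishability of two states signals non-Markovian dynamics \cite{BLP}. This criterion was applied to qubits in a BEC in Ref.~\cite{Haikka}. For Gaussian states it is conveniently expressed through the fidelity $\mathcal F$ \cite{Vasile}.

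The kicked and unkicked states of the impurity are Gaussian and have equal covariances. Their squared Uhlmann fidelity is therefore given by \cite{Banchi}
\begin{equation}
-\ln\mathcal F(t)=\frac{P_0^2}{4}\Big[\frac{G_2^2}{M^2\ave{X^2}}+\frac{\dot G_2^2}{\ave{P^2}}\Big],
\end{equation}
with the variances \eqref{X2} and \eqref{P2}. Equation~\eqref{UI} implies $\ave{P^2}/M^2\Omega^2\ave{X^2}\to1$, and so
\begin{equation}
\frac{\ln\mathcal F(t)}{\ln\mathcal F(0)}=|A(t)|^2+o(1).
\end{equation}
The distinguishability $-\ln\mathcal F$ follows the same curve as the energy, and Eqs.~\eqref{peak} and \eqref{dich} apply to it too. A quantum channel cannot decrease the fidelity. Hence, for small $h$, no channel acting on the impurity alone takes the states before a revival to those at its peak.

\section{Conclusions and perspectives}

We derived the QBM model of an impurity in a trapped one-dimensional BEC at arbitrary coupling, with no Thomas-Fermi approximation and no cut-off. The continuum limit of its SD is the homogeneous one, Eq.~\eqref{Jinf}. The memory specific to the trap comes from quasiparticles that return from the edge of the cloud. Predictions that rely on the quartic SD, including the dissipative corrections in Ref.~\cite{Mehboudi}, should be recomputed. Equations~\eqref{D}, \eqref{X2} and \eqref{P2} provide the means.

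The echo can be tested by kicking the impurity and recording its mean position. For $\gamma\te\gg1$ the oscillation should die out, reappear at the time \eqref{teho}, and reach $2/e$ of its initial amplitude.

The results have definite limits. They concern the quadratic Hamiltonian \eqref{QBM}. This requires a weakly interacting gas and impurity displacements small compared with the healing length and the emitted wavelength. It also requires quasiparticles that survive a round trip. Results~2 and~3 are asymptotic at fixed $\hbar\Omega/\mu$, and we have not given convergence rates. For $\Omega$ comparable to $\omega_{\rm B}$ one must use the exact expressions \eqref{series} and \eqref{D}. Quasiparticle damping remains to be included. So do anisotropic traps in higher dimensions, where the classical motion need not be integrable \cite{Fliesser}.

\appendix

\section{Condensate profile}\label{app:P}

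Define $y_0$ by $W(y_0)=1$. We prove three properties of the solution of Eq.~\eqref{GP} as $h\to0$.
\begin{itemize}
\item[(P1)] $\phi$ is uniformly bounded. On bounded intervals it converges in $C^2$ to the solution of $\phi_\infty'=1-\phi_\infty^2$ with $\phi_\infty(0)=b$.
\item[(P2)] $\displaystyle\lim_{\ell\to\infty}\limsup_{h\to0}\int_\ell^\infty\big|[\rho-(1-V)_+]'\big|\,dx=0$.
\item[(P3)] For each $y_*>y_0$ there is $c>0$ such that $\rho\le e^{-c/h}$ on $x\ge y_*/h$.
\end{itemize}

\emph{Bounds.} The integrable function $\frac12\phi'^2-(V-1)\rho-\frac12\rho^2$ has derivative $-V'\rho\le0$, so it is non-negative. At $x=0$ this gives $\rho(0)\le2+g^2$. At an interior maximum, Eq.~\eqref{GP} gives $\rho\le1$. For $x\ge y_1/h$, with $y_0<y_1<y_*$, we have $\phi''\ge2[W(y_1)-1]\phi$. Comparison with a decaying exponential proves (P3).

\emph{Local limits.} Take $x_h\to\infty$ with $hx_h\to y$, and put $w=1-W(y)$. Subsequences of $\phi(x_h+\cdot)$ converge locally in $C^2$ to a bounded non-negative solution of $f''=2(f^2-w)f$ on the line.

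If $w\le0$, then $f$ is convex and bounded, and so $f=0$. If $w>0$, then $f$ cannot vanish identically, since Sturm comparison would force $\phi$ to change sign. The first integral $f'^2-(f^2-w)^2$ shows that a nonzero orbit that stays bounded and non-negative as $x\to+\infty$ satisfies $f'=w-f^2$. The only such orbit that also stays bounded and non-negative as $x\to-\infty$ is $f=\sqrt w$. Thus
\begin{equation}\label{TFlim}
\rho(x_h)\to[1-W(y)]_+ .
\end{equation}
The same argument on the half-line, with $x_h=0$, gives $f'=1-f^2$. The boundary condition then fixes $f(0)=b$, which proves (P1).

\emph{Bulk.} Fix a small $\delta>0$, and let $x_1=(y_0-\delta)/h$ and $x_2=(y_0-2\delta)/h$. By (P1) and Eq.~\eqref{TFlim}, the potential $V+3\rho-1$ of $L_+$ has a positive lower bound on $[\ell,x_1]$, for large $\ell$ and small $h$. The maximum principle applied to $L_+\phi'=-hW'\phi$ gives
\begin{equation}\label{maxp}
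|\phi'(x)|\le Ch+|\phi'(\ell)|\,e^{-c(x-\ell)}+Ce^{-c(x_1-x)},
\end{equation}
with $C$ and $c$ independent of $\ell$ and $h$.

For $0<y<y_0-\delta$, the functions $\phi'(y/h+\cdot)/h$ are therefore locally bounded. They converge to the unique bounded solution of $-\frac12f''+2wf=-W'(y)\sqrt w$, which is a constant. Hence $\rho'(y/h)/h\to-W'(y)$. Equation~\eqref{maxp} and dominated convergence give
\begin{equation}\label{bulk}
\limsup_{h\to0}\int_\ell^{x_2}|\rho'+V'|\,dx\le C_\delta\,|\phi_\infty'(\ell)| .
\end{equation}

\emph{Edge.} The function $v=\phi'/\phi$ satisfies $-(\rho v')'+4\rho^2v=-2\rho V'\le0$, so it has no positive interior maximum. It is negative at $x_2$ for small $h$, and negative at large $x$. So $\rho$ decreases on $[x_2,\infty)$, and $\int_{x_2}^\infty|\rho'|=\rho(x_2)=O(\delta)$. The variation of $(1-V)_+$ there is also $O(\delta)$. Combining this with Eq.~\eqref{bulk}, and letting $\ell\to\infty$ and then $\delta\to0$, proves (P2).

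\section{Zero-trap frequency limit}\label{app:Z}

\emph{Homogeneous gas.} For $V=0$ and $\phi=\phi_\infty$, Eq.~\eqref{BdG} has the known soliton modes \cite{Kovrizhin}
\begin{equation}\label{modes}
a=\frac\lambda2e^{\lambda x}\Big(\phi_\infty'+\lambda\phi_\infty-\frac{\lambda^2}2\Big),\qquad
\beta=\omega e^{\lambda x}\Big(\frac\lambda2-\phi_\infty\Big),\qquad\frac{\lambda^4}4-\lambda^2=\omega^2 .
\end{equation}
They can be checked by substitution, using only $\phi_\infty'=1-\phi_\infty^2$. At $x=0$,
\begin{equation}
\frac{\omega a}\beta=f_0(\lambda)=gb-\frac{\lambda^2}2+\frac{2gb^2}{\lambda-2b},\qquad
\frac{\omega a'}\beta=f_1(\lambda)=2gb(\lambda+b)-\frac{\lambda^3}2+\frac{4gb^3}{\lambda-2b}.
\end{equation}
For $\im\omega>0$ the two decaying exponents satisfy $\lambda_1+\lambda_2=-2\zeta$ and $\lambda_1\lambda_2=2(\zeta^2-1)$. Put $N=\frac12(\lambda_1-2b)(\lambda_2-2b)=\zeta^2+2b\zeta+2b^2-1$. The combination with $\beta(0)=0$ gives
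\begin{equation}
m_\infty=\frac{f_1(\lambda_1)-f_1(\lambda_2)}{f_0(\lambda_1)-f_0(\lambda_2)}
=\frac{(2gb-1-\zeta^2)N-2gb^3}{\zeta N-gb^2}=-2b-\frac{(\zeta^2-1)^2}{Q(\zeta)},
\end{equation}
where we used $gb=1-b^2$. This is Eq.~\eqref{minf}. For real $\omega>0$ we have $\lambda_1=ik_0$, $\lambda_2=-\kappa_0$ and $\zeta=(\kappa_0-ik_0)/2$. Then
\begin{equation}\label{ImQ}
\im Q=-k_0(b+\kappa_0/2)^2\ne0,
\end{equation}
which gives Eq.~\eqref{Jinf}.

\emph{Convergence.} Write Eq.~\eqref{BdG} as $\mathcal H\Phi=0$, with $\Phi=(a,\beta)$ and
\begin{equation}
\mathcal H=\begin{pmatrix}L_-&-\omega\\-\omega&L_-\end{pmatrix}+\begin{pmatrix}2\rho&0\\0&0\end{pmatrix}.
\end{equation}
At $\omega=is$, with Dirichlet conditions, the first term is normal and its inverse has norm at most $1/s$. For $s>2\sup\rho$, therefore, $\|\mathcal H^{-1}\|\le(s-2\sup\rho)^{-1}$. The same holds in the homogeneous gas.

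Let $\Phi_0$ be a fixed smooth function of compact support with $\Phi_0(0)=(1,0)$. The solution $\Phi=\Phi_0-\mathcal H^{-1}(\mathcal H\Phi_0)$ is bounded in $L^2$, uniformly in $h$. By (P1), subsequences converge locally in $C^1$ to a square-integrable solution of the homogeneous problem, and that solution is unique. So $m(is)\to m_\infty(is)$ for all large $s$.

At $\omega=0$, the positive function $f=\as/\phi$ satisfies $(\rho f')'=4\rho^2f$, and $\rho f'\to0$ at infinity. Thus $f$ decreases, and $\as$ is uniformly bounded. It converges locally to the bounded solution of the homogeneous equation. That solution is proportional to $1-\phi_\infty^2$, or to $e^{-2x}$ if $b=1$. Hence $m(0)\to-2b$. Since $\phi_\infty''(0)=-2b\phi_\infty'(0)$, also $K_0\to0$.

By Eq.~\eqref{series}, $[m(\omega)-m(0)]/\omega^2$ is the Stieltjes transform of a positive measure in the variable $\omega^2$. Convergence on a half-line implies locally uniform convergence, by Vitali's theorem, and vague convergence of the measures. This proves Result~1.

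\emph{High-frequency bound.} Let $\mathcal E[a]=\int_0^\infty[\frac12a'^2+(V+3\rho-1)a^2]\,dx$. For $a=\as+\sum_jx_ja_j$ one has $\mathcal E[a]=-\frac12m(0)+\sum_j\omega_jx_j^2$ and $\int aL_-^{-1}a=\sum_j[x_j+a_j'(0)/2\omega_j]^2/\omega_j$. Minimizing over each $x_j$ and comparing with Eq.~\eqref{series} gives
\begin{equation}
-\frac12m(is)=\min_{a(0)=1}\Big\{\mathcal E[a]+s^2\int aL_-^{-1}a\Big\}.
\end{equation}
For $s\ge1$ take $a=L_-\beta$ with $\beta=s^{-1}\chi(\sqrt s\,x)$. Here $\chi$ is smooth, vanishes for $x\ge1$, and has $\chi(0)=0$ and $\chi''(0)=-2$. By (P1) both terms are $O(\sqrt s)$, uniformly in $h$. Since $m(0)$ is bounded and $m(0)-m(is)$ increases from zero, Eq.~\eqref{UV} follows.

\section{Derivation of the echo}\label{app:E}

Let $\omega=\Omega+hz$, with $z$ in a compact subset of the upper half-plane. The square-integrable solutions of Eq.~\eqref{BdG} form a two-dimensional space, which we follow from infinity to the origin.

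Fix $y_*$ with $1<W(y_*)<1+\Omega$, and put $x_*=y_*/h$. This point lies between the edge of the condensate and the turning point. Given a small $\eta>0$, we choose a large $\ell$ and then a small $h$. The constants in $O(\eta)$ do not depend on $\eta$, $\ell$, $h$ or $z$.

\emph{Step 1: the region $x\ge x_*$.} If $\rho$ is set to zero, the combinations $a\pm\beta$ solve scalar Schr\"odinger equations with potentials $V-1\mp\omega$. Their Dirichlet resolvents have norm at most $1/(h\im z)$. By (P3), restoring $\rho$ changes the matrix relating $\Phi'(x_*)$ to $\Phi(x_*)$ by only $O(h^{-2}e^{-c/h})$.

For $a-\beta$ the potential has real part bounded below by a positive constant, and it converges locally to a constant. The logarithmic derivative at $x_*$ therefore tends to $-\sqrt{2[W(y_*)-1+\Omega]}$.

For $a+\beta$, call the logarithmic derivative $m_*$, and define
\begin{equation}
r_*(z)=\frac{ik_*-m_*}{ik_*+m_*},\qquad k_*=k(y_*,\Omega).
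\end{equation}
For real $z$ we use the connection formula at a simple turning point \cite{Olver}. It states that near $x_*$ the decaying solution is proportional to $k^{-1/2}\cos(\int_x^{y_\omega/h}k\,dx'-\pi/4)$, with errors $o(1)$ in the function and its derivative. It gives
\begin{equation}\label{rstar}
r_*(z)=e^{i(\alpha_*+\tau_*z)}+o(1),\qquad\tau_*=2\int_{y_*}^{y_\Omega}\partial_\omega k\,dy,
\end{equation}
with $\alpha_*$ real and independent of $z$. In the upper half-plane $\im m_*>0$, so both $r_*$ and the exponential are analytic and bounded by one. The Poisson formula and dominated convergence then extend Eq.~\eqref{rstar} to $\im z>0$, locally uniformly.

\emph{Step 2: the region $\ell\le x\le x_*$.} Equation~\eqref{BdG} has the form $\Phi''=\mathsf A\Phi$, with $\mathsf A$ symmetric. Its eigenvalues are $-k^2$, given by Eq.~\eqref{k} with the exact $\rho$, and
\begin{equation}
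\kappa^2=2\big[\sqrt{\rho^2+\omega^2}-1+V+2\rho\big].
\end{equation}
The eigenvectors are $e_-=(\sin\theta,\cos\theta)$ and $e_+=(\cos\theta,-\sin\theta)$, with $\cot2\theta=\rho/\omega$. By (P2), $\rho$ is uniformly close to $(1-V)_+$. So the real parts of $k$ and $\kappa$ are bounded away from zero, and their imaginary parts are $O(h)$.

Write $(\Phi,\Phi')=\mathsf SZ$, where the four columns of $\mathsf S$ are
\begin{equation}
k^{-1/2}(e_-,\pm ike_-),\qquad\kappa^{-1/2}(e_+,\pm\kappa e_+).
\end{equation}
Then $Z'=(\mathsf D+\mathsf B)Z$, with $\mathsf D=\operatorname{diag}(d_j)=\operatorname{diag}(ik,-ik,\kappa,-\kappa)$ and
\begin{equation}
\mathsf B=-\mathsf S^{-1}\mathsf S'=\mathsf B_1V'+\mathsf B_2\rho' .
\end{equation}
The matrices $\mathsf B_{1,2}$ are smooth in $(V,\rho,\omega)$. Their diagonals vanish, because of the factors $k^{-1/2}$ and $\kappa^{-1/2}$ and because $e_\pm\cdot e_\pm'=0$.

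By (P2) there is a smooth function $f$ with $\int_\ell^{x_*}|\rho'-hf(hx)|\,dx\le\eta$. Let $\tilde{\mathsf B}$ be $\mathsf B$ with $\rho'$ replaced by $hf(hx)$. The $d_j$ are separated, so $[\mathsf D,\mathsf U]=-\tilde{\mathsf B}$ has an off-diagonal solution $\mathsf U=O(h)$. It satisfies $\int|\mathsf U'|=O(h)$, since $\rho$ has bounded variation. The substitution $Z=(1+\mathsf U)\tilde Z$ gives $\tilde Z'=(\mathsf D+\mathsf R)\tilde Z$, with
\begin{equation}
\mathsf R=(1+\mathsf U)^{-1}(\mathsf B-\tilde{\mathsf B}+\mathsf B\mathsf U-\mathsf U'),\qquad\int_\ell^{x_*}|\mathsf R|\,dx=O(\eta).
\end{equation}

We now apply Levinson's argument \cite{Eastham}. For each pair $i,j$, the quantity $\re\int_x^{x'}(d_i-d_j)$ is uniformly bounded either above or below for $x<x'$. Write the equation for $e^{-\int d_j}\tilde Z$ in integral form, integrating each component from the end that makes its exponential kernel bounded. The integral operator has norm $O(\eta)$. We obtain four solutions
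\begin{equation}\label{Lev}
Z^{(j)}(x)=\exp\Big(\int_\ell^xd_j\Big)\,[\mathbf e_j+O(\eta)],
\end{equation}
where $\mathbf e_j$ are the coordinate vectors.

Step 1 says that at $x_*$ the components of $Z$ obey $Z_2=r_*Z_1+o(|Z|)$ and $Z_3=o(|Z|)$. Expand a solution in the $Z^{(j)}$, each normalized at $x_*$. The allowed coefficient vectors are spanned by
\begin{equation}\label{plane}
\big(1,\;r_*+O(\eta),\;O(\eta),\;0\big),\qquad\big(0,\;O(\eta),\;O(\eta),\;1\big).
\end{equation}
Going back to $\ell$, the third coefficient shrinks exponentially and the fourth grows exponentially. The first two change by factors bounded above and below. So at $\ell$ the allowed values of $Z$ are spanned by $\mathbf e_1+r_\ell\mathbf e_2+O(\eta)$ and $\mathbf e_4+O(\eta)$, where
\begin{equation}
r_\ell=r_*\exp\Big(2i\int_\ell^{x_*}k\,dx\Big)=e^{i(\alpha_\ell+\tau z)}+O(\eta).
\end{equation}
For the last equality we expanded $k$ to first order in $hz$, and used (P2) in the first-order term. The phase $\alpha_\ell$ is real and independent of $z$.

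\emph{Step 3: the region $0\le x\le\ell$.} Let $Y_1,\dots,Y_4$ be the vectors $(\Phi,\Phi')$ for the modes \eqref{modes} at $\omega=\Omega$, with $\lambda=ik_0,-ik_0,\kappa_0,-\kappa_0$. Normalize them so that $e^{-\lambda x}Y_j(x)$ tends, as $x\to\infty$, to the $j$th column of $\mathsf S$ at $V=0$, $\rho=1$. Then $Y_2=\bar Y_1$ and $Y_4$ is real.

For large $\ell$ and small $h$, the vectors $e^{-\lambda\ell}Y_j(\ell)$ are within $O(\eta)$ of the columns of $\mathsf S(\ell)$. In this basis the allowed plane again has the form \eqref{plane}, with $r_\ell$ in place of $r_*$. By (P1), at fixed $\ell$ the propagator on $[0,\ell]$ converges to the homogeneous one. Going back to $0$ again suppresses the third coefficient and amplifies the fourth. The plane at the origin is therefore spanned by
\begin{equation}
Y_1(0)+\tilde r\,\bar Y_1(0)+O(\eta),\qquad Y_4(0)+O(\eta),\qquad\tilde r=e^{i(\alpha_\ell+2k_0\ell+\tau z)} .
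\end{equation}

The $\beta$ component of $Y_4(0)$ is a nonzero multiple of $b+\kappa_0/2$. We can thus subtract a multiple of $Y_4$ from $Y_1$ to make $\beta(0)=0$. The resulting solution has $a(0)=v$ and $a'(0)=m_\infty v$, where $v\neq0$ by Eq.~\eqref{ImQ}. Consequently
\begin{equation}
m(\omega)=\frac{m_\infty v+\tilde r\,\bar m_\infty\bar v}{v+\tilde r\,\bar v}+O(\eta)=\frac{m_\infty-r\,\bar m_\infty}{1-r}+O(\eta),\qquad r=-\tilde r\,\frac{\bar v}{v}.
\end{equation}
The denominator is bounded away from zero, because $|r|=e^{-\tau\im z}$. Letting $\eta\to0$ sufficiently slowly with $h$ proves Result~2.

\section{Comparison with the Thomas-Fermi modes}\label{app:TF}

The cubic law can be checked directly in the setting of Ref.~\cite{Lampo18}: weak coupling, a harmonic trap and Thomas-Fermi modes. With $R=1/h$, the frequencies and density amplitudes are \cite{Petrov}
\begin{equation}
\omega_j=\omega_{\rm B}\sqrt{\frac{j(j+1)}2},\qquad\delta n_j(x)=\sqrt{\frac{n\omega_j(2j+1)}{4R}}\,P_j(x/R),
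\end{equation}
where $P_j$ are the Legendre polynomials. The SD is $J=g^2\sum_j\delta n_j'(0)^2\,\delta(\omega-\omega_j)$.

Only odd $j$ contribute. For large odd $j$ we have $P_j'(0)^2\simeq2j/\pi$ and $j\simeq\omega R$, and the level spacing is $2/R$. Hence
\begin{equation}
J(\omega)\simeq g^2\,\frac{n\omega\,2j}{4R^3}\,\frac{2j}{\pi}\,\frac R2=\frac{ng^2}{2\pi}\,\omega^3 .
\end{equation}
This is Eq.~\eqref{cubic} at small $g$. The spacing gives $\te=\pi R=\sqrt2\pi/\omega_{\rm B}$, in agreement with Eq.~\eqref{teho}.

The arXiv version of Ref.~\cite{Lampo18} differs from this calculation in three ways, apart from a factor $\sqrt2$ in the frequencies. It couples the impurity to the mode function proportional to $\omega_j^{-1/2}$, which describes the phase rather than the density. It assigns a density of states proportional to $\omega$ to an asymptotically equidistant spectrum. Finally, it uses a continuous SD for $\omega<\omega_{\rm B}$, where this spectrum has no excitations.

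\begin{thebibliography}{99}
\bibitem{Catani} J. Catani \emph{et al.}, Phys. Rev. A \textbf{85}, 023623 (2012).
\bibitem{CL} A. O. Caldeira and A. J. Leggett, Physica A \textbf{121}, 587 (1983).
\bibitem{Lampo17} A. Lampo, S. H. Lim, M. \'A. Garc\'ia-March, and M. Lewenstein, Quantum \textbf{1}, 30 (2017), arXiv:1704.07623.
\bibitem{Two} C. Charalambous, M. \'A. Garc\'ia-March, A. Lampo, M. Mehboudi, and M. Lewenstein, arXiv:1805.00709.
\bibitem{Khan} M. M. Khan \emph{et al.}, arXiv:2007.04925.
\bibitem{Lampo18} A. Lampo, C. Charalambous, M. \'A. Garc\'ia-March, and M. Lewenstein, \emph{Non-Markovian polaron dynamics in a trapped Bose-Einstein condensate}, arXiv:1803.08946.
\bibitem{Mehboudi} M. Mehboudi \emph{et al.}, Phys. Rev. Lett. \textbf{122}, 030403 (2019), arXiv:1806.07198.
\bibitem{Hakim} V. Hakim, Phys. Rev. E \textbf{55}, 2835 (1997).
\bibitem{Jager} J. Jager, R. Barnett, M. Will, and M. Fleischhauer, arXiv:1912.10008.
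\bibitem{Petkovic} A. Petkovi\'c, arXiv:2106.11834.
\bibitem{Schecter} M. Schecter, D. M. Gangardt, and A. Kamenev, Ann. Phys. \textbf{327}, 639 (2012), arXiv:1105.6136.
\bibitem{Grusdt} F. Grusdt, G. E. Astrakharchik, and E. Demler, New J. Phys. \textbf{19}, 103035 (2017).
\bibitem{Lampart} J. Lampart, P. Pickl, and S. Spruck, arXiv:2604.11976.
\bibitem{Csordas} A. Csord\'as, R. Graham, and P. Sz\'epfalusy, arXiv:cond-mat/9705133 and arXiv:cond-mat/9711140.
\bibitem{Fliesser} M. Fliesser, A. Csord\'as, R. Graham, and P. Sz\'epfalusy, arXiv:cond-mat/9707122.
\bibitem{Parker} N. G. Parker, N. P. Proukakis, M. Leadbeater, and C. S. Adams, Phys. Rev. Lett. \textbf{90}, 220401 (2003).
\bibitem{Stey} G. C. Stey and R. W. Gibberd, Physica \textbf{60}, 1 (1972).
\bibitem{Milonni} P. W. Milonni, J. R. Ackerhalt, H. W. Galbraith, and M.-L. Shih, Phys. Rev. A \textbf{28}, 32 (1983).
\bibitem{Dobson} J. F. Dobson, Phys. Rev. Lett. \textbf{73}, 2244 (1994).
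\bibitem{Guarnieri} G. Guarnieri, J. Nokkala, R. Schmidt, S. Maniscalco, and B. Vacchini, Phys. Rev. A \textbf{94}, 062101 (2016).
\bibitem{BLP} H.-P. Breuer, E.-M. Laine, and J. Piilo, Phys. Rev. Lett. \textbf{103}, 210401 (2009).
\bibitem{Haikka} P. Haikka, S. McEndoo, G. De Chiara, G. M. Palma, and S. Maniscalco, Phys. Rev. A \textbf{84}, 031602 (2011).
\bibitem{Vasile} R. Vasile, S. Maniscalco, M. G. A. Paris, H.-P. Breuer, and J. Piilo, Phys. Rev. A \textbf{84}, 052118 (2011).
\bibitem{Banchi} L. Banchi, S. L. Braunstein, and S. Pirandola, Phys. Rev. Lett. \textbf{115}, 260501 (2015).
\bibitem{Kovrizhin} D. L. Kovrizhin, Phys. Lett. A \textbf{287}, 392 (2001).
\bibitem{Olver} F. W. J. Olver, \emph{Asymptotics and Special Functions} (Academic Press, New York, 1974), Chap.~11.
\bibitem{Eastham} M. S. P. Eastham, \emph{The Asymptotic Solution of Linear Differential Systems} (Clarendon Press, Oxford, 1989), Chap.~1.
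\bibitem{Petrov} D. S. Petrov, G. V. Shlyapnikov, and J. T. M. Walraven, Phys. Rev. Lett. \textbf{85}, 3745 (2000).
\end{thebibliography}

\end{document}
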